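\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,geometry,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\emph{#1.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{The lattice of envy-free matchings with contracts:\\ a short proof by cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bonifacio, Gui\~naz\'u, Juarez, Neme and Oviedo: in a many-to-many market with contracts, substitutable doctors and responsive hospitals, the envy-free allocations form a lattice. An allocation is envy-free exactly when it is what doctors choose after each hospital offers an initial segment of its list of acceptable contracts. The theorem follows because two initial segments of one list are nested. The same description writes the vacancy chain operator of these authors as a composition of three isotone maps, which yields their remaining theorems as well.
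\end{abstract}

\section{Introduction}

In a many-to-many market with contracts, a doctor may work for several hospitals, and the market also decides the terms of each job. An allocation is envy-free if it is individually rational and no doctor wants a new contract that the hospital concerned ranks above one it has signed. \citet{BGJNO24} prove that, when doctors have substitutable choice functions and hospitals have responsive preferences, these allocations form a lattice under the order of \citet{Blair88}.

In this paper, we give a simpler proof of that theorem under the same hypotheses. We work with what hospitals offer rather than with what is signed. Let each hospital offer all contracts down to some point of its preference list, and call the resulting set a menu. A menu is feasible if the doctors' choice from it respects the quotas. The envy-free allocations are exactly the choices from feasible menus. Now take the union of two feasible menus. Each hospital offers just what it offered in one of them, while its competitors offer at least as much as they did there, so the demand it faces can only fall. The union is therefore feasible, and the choice from it is the join.

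Menus also simplify the vacancy chain dynamics. The Tarski operator of \citet{BGJNO24} amounts to letting each hospital with a vacancy offer one more contract. From this we read off its properties, the lattice structure of the stable set, and their results under the law of aggregate demand.

The original proof checks in three steps that the candidate join is an allocation, is individually rational, and is free of envy. The first and third steps are arguments by contradiction that trace envy back to one of the two given allocations. All three steps are then carried out again for the operator, and isotonicity takes a further two-case argument by contradiction. Here envy is translated into menus once, for a single allocation, and these verifications become one- or two-line uses of substitutability. No outside result is used. In particular, we need neither Tarski's theorem nor the rural hospitals theorem.

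Menus are cutoffs written as sets, and cutoffs are a standard tool \citep[see][]{AL16}. When each doctor signs at most one contract, the description of envy-free matchings by cutoffs is known \citep[Proposition 1 in][]{ABB24}, and \citet{KK24} build their theory of fair matchings on it. Feasible menus correspond to the valid score vectors of \citet{FJ14}, who study stability with substitutable choice functions. We take from this literature both the cutoffs and the principle that a hospital's demand falls when its competitors lower theirs. Our contribution is to observe that the description holds for many-to-many markets with contracts, and that it turns Blair's order into inclusion and the vacancy chain operator into a one-step lowering of cutoffs.

The lattice theorem has many-to-one predecessors in \citet{WR18} and \citet{BGJNO22}. Later work treats quasi-stable allocations, with substitutability on both sides. \citet{Yang23} and \citet{BJM24} show that they form a lattice and study Tarski operators on it, and \citet{Danilov25} gives a brief account of how they lead to stable allocations. These results do not contain the theorem proved here, because quasi-stability is a weaker requirement. A hospital with two positions and two willing, acceptable candidates may hire only the worse one at a quasi-stable allocation, but not at an envy-free one. The only earlier proof that we know for envy-free allocations in this generality is the original one.

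Section \ref{model} sets up the model. Section \ref{results} states the results, with Theorems \ref{lattice}--\ref{lad} numbered as in the arXiv version of \citet{BGJNO24}. Section \ref{final} notes two extensions. The proofs are in the Appendix, where the first two establish the lattice theorem.

\section{Model and preliminaries}\label{model}

There are finite sets $D$ of \emph{doctors}, $H$ of \emph{hospitals} and $X$ of \emph{contracts}. Each contract $x$ names one doctor $x_D$ and one hospital $x_H$. For $A\subseteq X$ and an agent $a$, we write $A_a$ for the contracts of $A$ that name $a$.

Doctor $d$ has a choice function $C_d$, where $C_d(A)\subseteq A_d$ contains at most one contract with each hospital. Let $C(A)=\bigcup_{d\in D}C_d(A)$, so that $C(A)_d=C_d(A)$. Each $C_d$ is assumed to be \textbf{substitutable} and \textbf{consistent}. These two properties pass to $C$, for which they read
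\begin{align}
A\subseteq B\ &\Longrightarrow\ C(B)\cap A\subseteq C(A), \tag{S}\label{S}\\
C(B)\subseteq A\subseteq B\ &\Longrightarrow\ C(A)=C(B). \tag{C}\label{C}
\end{align}
By \eqref{S}, $C(A\cup B)\subseteq C(A)\cup B\subseteq A\cup B$. So \eqref{C} gives the \textbf{path independence} of \citet{Plott73}:
\begin{equation}
C(A\cup B)=C(C(A)\cup B). \tag{P}\label{P}
\end{equation}
We also single out a special case of \eqref{S}. For each hospital $h$,
\begin{equation}
A\subseteq B\text{ and }A_h=B_h\ \Longrightarrow\ C(B)_h\subseteq C(A)_h. \tag{$\ast$}\label{star}
\end{equation}

Hospital $h$ has a quota $q_h$ and a strict \textbf{responsive} preference $\succ_h$. Its \textbf{list} $L_h$ consists of the contracts $x\in X_h$ with $x\succ_h\emptyset$, ordered from best to worst. Let $L=\bigcup_{h\in H}L_h$. We use responsiveness only through the choice that it induces: the most preferred subset $C_h(A)$ of $A_h$ consists of the $q_h$ best contracts of $A\cap L_h$, or all of them if there are fewer.

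An \textbf{allocation} is a set $Y\subseteq X$ with at most one contract per doctor--hospital pair and with $|Y_h|\le q_h$ for each $h$. It is \textbf{individually rational} if $C_a(Y)=Y_a$ for every agent $a$. Thus a set $Y$ is an individually rational allocation if and only if
\begin{equation}\label{IR}
C(Y)=Y\subseteq L\quad\text{and}\quad |Y_h|\le q_h\text{ for each }h\in H.
\end{equation}
A contract $x\notin Y$ \textbf{blocks} $Y$ if both $x_D$ and $x_H$ choose it from $Y\cup\{x\}$. An individually rational allocation that no contract blocks is \textbf{stable}.

\begin{definition}
A \textbf{claim} at $Y$ is a contract $x\in L\setminus Y$ with $x\in C(Y\cup\{x\})$. An individually rational allocation $Y$ is \textbf{envy-free} if no hospital ranks a claim at $Y$ above one of its contracts in $Y$.
\end{definition}

This is Definition 1 of \citet{BGJNO24}, since a contract ranked above one in $Y\subseteq L$ belongs to $L$ automatically. As there, the two contracts may name the same doctor. Let $\mathcal E$ and $\mathcal S$ be the sets of envy-free and of stable allocations. A claim ranked above a signed contract blocks, so $\mathcal S\subseteq\mathcal E$.

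\section{Results}\label{results}

We begin with menus and the lattice theorem. We then turn to the re-equilibration process, first in general and then under the law of aggregate demand.

\subsection{Lattice structure of the set of envy-free allocations}

For $Y,Y'\in\mathcal E$, \textbf{Blair's order} is given by $Y\succeq_D Y'$ if $C(Y\cup Y')=Y$.\footnote{Reflexivity follows from \eqref{IR}, and antisymmetry is immediate. If $Y\succeq_D Y'\succeq_D Y''$, then \eqref{P} gives $C(Y\cup Y'')=C(Y\cup Y'\cup Y'')=C(Y\cup Y')=Y$. So $\succeq_D$ is a partial order. A partially ordered set is a \emph{lattice} if every pair has a least upper bound (\emph{join}, $\vee$) and a greatest lower bound (\emph{meet}, $\wedge$).}

\begin{definition}
A \textbf{menu} is a set $A\subseteq L$ such that each $A_h$ is an initial segment, possibly empty, of $L_h$. It is \textbf{feasible} if $|C(A)_h|\le q_h$ for each $h\in H$.
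\end{definition}

For $Y\in\mathcal E$, let $M^Y$ be the largest menu that contains no claim at $Y$. It is obtained by cutting each list just before its first claim, and keeping whole any list without claims.

\begin{proposition}\label{menus}
\leavevmode
\begin{enumerate}[(i)]
\item If $A$ is a feasible menu, then $C(A)\in\mathcal E$. Conversely, if $Y\in\mathcal E$, then $M^Y$ is feasible and $C(M^Y)=Y$.
\item The union of two feasible menus is a feasible menu.
\end{enumerate}
\end{proposition}

The main theorem follows by applying $C$ to such a union.

\begin{theorem}\label{lattice}
$(\mathcal E,\succeq_D)$ is a lattice, and its join is $Y\vee Y'=C(Y\cup Y')$.
\end{theorem}

Although the theorem does not require it, menus also give a way to compute the meet, by raising cutoffs as in \citet{KK24}.

\begin{remark}\label{meet}
Let $Y,Y'\in\mathcal E$ and start from $A=M^Y\cap M^{Y'}$. While some hospital $h$ has $|C(A)_h|>q_h$, delete the last contract of $A_h$. The final menu $K$ satisfies $C(K)=Y\wedge Y'$.
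\end{remark}

The next example illustrates both operations.

\begin{example}
Three hospitals with quota one have lists $L_{h_0}=(x_1,x_2)$, $L_{h_1}=(y_1)$ and $L_{h_2}=(y_2)$. Contracts $x_i$ and $y_i$ name doctor $d_i$, who wants one contract and prefers $y_i$ to $x_i$. The allocations $Y=\{y_1,x_2\}$ and $Y'=\{x_1,y_2\}$ are envy-free, with $M^Y=\{x_1,x_2,y_1\}$ and $M^{Y'}=\{x_1,x_2,y_2\}$. From the union of these menus the doctors choose $Y\vee Y'=\{y_1,y_2\}$. The intersection $\{x_1,x_2\}$ is not feasible, because both doctors go to $h_0$. Deleting $x_2$ gives $Y\wedge Y'=\{x_1\}$.
\end{example}

\subsection{Re-equilibration process}

For $Y\in\mathcal E$, let $\mathcal B^Y_\star$ consist of the best blocking contract of each hospital that has one. The operator of \citet{BGJNO24} lets doctors choose among these contracts and their current ones:\footnote{They define it doctor by doctor, as $C_d(Y\cup(\mathcal B^Y_\star)_d)$. This is the same, because $C_d(A)=C_d(A_d)$ by consistency.}
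\[
\mathcal T^Y=C(Y\cup\mathcal B^Y_\star).
\]
Its counterpart for a feasible menu $A$ is the menu $A^+$, in which every hospital with $|C(A)_h|<q_h$ and $A_h\ne L_h$ adds to $A_h$ the next contract on its list. The other hospitals keep their offers unchanged.

\begin{proposition}\label{step}
Let $A$ and $B$ be feasible menus and let $Y\in\mathcal E$. Then,
\begin{enumerate}[(i)]
\item $A^+$ is feasible,
\item $A\subseteq B$ implies $A^+\subseteq B^+$,
\item $(M^Y)^+\setminus M^Y=\mathcal B^Y_\star$ and $\mathcal T^Y=C\big((M^Y)^+\big)$.
\end{enumerate}
\end{proposition}

Thus $\mathcal T$ is the composition of $Y\mapsto M^Y$, $A\mapsto A^+$ and $A\mapsto C(A)$. Its properties follow from those of the three maps.

\begin{theorem}\label{operator}
Let $Y,Y'\in\mathcal E$. Then,
\begin{enumerate}[(i)]
\item $\mathcal T^Y\in\mathcal E$,
\item $\mathcal T^Y\succeq_D Y$,
\item $\mathcal T^Y=Y$ exactly when $Y$ is stable,
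\item $Y\succeq_D Y'$ implies $\mathcal T^Y\succeq_D\mathcal T^{Y'}$.
\end{enumerate}
\end{theorem}

Since $\mathcal E$ is finite, (i)--(iii) show that iterating $\mathcal T$ from $Y$ ends at a stable allocation. We denote it by $\mathcal F^Y$.

\begin{theorem}\label{stable}
For each $Y\in\mathcal E$, $\mathcal F^Y$ is the least stable allocation above $Y$. Moreover, $(\mathcal S,\succeq_D)$ is a non-empty lattice, and its least element $Y^H=\mathcal F^\emptyset$ is the hospital-optimal stable allocation.
\end{theorem}

\subsection{Further results with \textit{LAD}}

A choice function $C_d$ satisfies the \textbf{law of aggregate demand (\textit{LAD})} if $|C_d(A)|\le|C_d(B)|$ whenever $A\subseteq B$. Under this condition, a single count gives Theorem 4, Corollary 1 and Proposition 2 of \citet{BGJNO24}, which are the three parts below.

\begin{theorem}\label{lad}
Assume that every $C_d$ satisfies LAD, and let $Y\in\mathcal E$. Then,
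\begin{enumerate}[(i)]
\item $\mathcal F^Y=Y\vee Y^H$,
\item $Y\succeq_D Y^H$ implies $Y\in\mathcal S$,
\item $|Y_d|\le|Y'_d|$ for each $Y'\in\mathcal S$ and each $d\in D$.
\end{enumerate}
\end{theorem}

\section{Concluding remarks}\label{final}

The proof of Theorem \ref{lattice} uses only one fact about quotas: a subset of an admissible set of contracts is admissible. So the theorem still holds if the bound $|Y_h|\le q_h$, in \eqref{IR} and in the definition of feasibility, is replaced by membership in any non-empty family closed under subsets. These are the general upper bounds of \citet{KK24}.

Finiteness of $X$ can also be dropped from Theorem \ref{lattice}. The proofs of Proposition \ref{menus} (i) and of Lemma \ref{order} below do not use it, once $M^Y$ is read as the union of all menus without claims. Any union $U$ of feasible menus $A^i$ is feasible: $q_h+1$ contracts of $C(U)_h$ would all lie in any $A^i$ containing the worst of them, and hence in $C(A^i)$ by \eqref{S}. By Lemma \ref{order}, an envy-free allocation is above $C(U)$ if and only if it is above every $C(A^i)$. Thus every subset of $\mathcal E$ has a join, and $\mathcal E$ is a complete lattice.

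\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{menus}]
(i) Let $A$ be a feasible menu and $Y=C(A)$. By \eqref{C}, $C(Y)=Y$, so \eqref{IR} holds. Also by \eqref{C}, $C(Y\cup\{x\})=Y$ for each $x\in A$, so $A$ contains no claim at $Y$. But $A$ contains every contract ranked above a contract of $Y$. Hence $Y\in\mathcal E$.

Conversely, let $Y\in\mathcal E$. Envy-freeness says that $Y\subseteq M^Y$. By \eqref{S}, a contract of $C(M^Y)\setminus Y$ would be a claim, and $M^Y$ contains none. So $C(M^Y)\subseteq Y\subseteq M^Y$, and \eqref{C} gives $C(M^Y)=C(Y)=Y$. In particular, $M^Y$ is feasible.

(ii) Let $A$ and $B$ be feasible menus and fix $h$. The initial segments $A_h$ and $B_h$ are nested, say $(A\cup B)_h=A_h$. By \eqref{star}, $C(A\cup B)_h\subseteq C(A)_h$, which has at most $q_h$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Let $Y,Y'\in\mathcal E$. By \eqref{P} and Proposition \ref{menus},
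\[
Z:=C(Y\cup Y')=C(M^Y\cup M^{Y'})\in\mathcal E.
\]
The rest is the usual computation for Blair's order. By \eqref{P}, $C(Z\cup Y)=C(Z\cup Y')=Z$, and any upper bound $V$ of $Y$ and $Y'$ satisfies $C(V\cup Z)=C(V\cup Y\cup Y')=C(V\cup Y')=V$. So $Z$ is the join. The common lower bounds of $Y$ and $Y'$ form a finite set containing $\emptyset$, and the join of that set is the meet.
\end{proof}

This completes the proof of the lattice theorem. For the other results, we translate Blair's order into inclusion of menus.

\begin{lemma}\label{order}
Let $Y,Y'\in\mathcal E$ and let $A$ and $B$ be feasible menus. Then,
\begin{enumerate}[(i)]
\item $A\subseteq B$ implies $C(B)\succeq_D C(A)$,
\item $Y\succeq_D C(A)$ if and only if $A\subseteq M^Y$. In particular, $Y\succeq_D Y'$ if and only if $M^{Y'}\subseteq M^Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{P}, $C(C(B)\cup C(A))=C(B\cup A)$. This gives (i) and, with $B=M^Y$, the ``if'' part of (ii). If $Y\succeq_D C(A)$, the same identity gives $C(M^Y\cup A)=Y$. By \eqref{C}, the menu $M^Y\cup A$ then contains no claim at $Y$, so it lies in $M^Y$.
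\end{proof}

\begin{proof}[Proof of Remark \ref{meet}]
Each step deletes a contract, so the procedure stops at a feasible menu $K$. Suppose that the current menu $A$ contains a feasible menu $B$ and that $|C(A)_h|>q_h$. Then $B_h\ne A_h$ by \eqref{star}, so the last contract of $A_h$ is not in $B$. Hence $K$ is the largest feasible menu in $M^Y\cap M^{Y'}$. By Lemma \ref{order}, $C(K)$ is a lower bound of $Y$ and $Y'$, and every lower bound $V$ has $M^V\subseteq K$, so that $C(K)\succeq_D V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
(i) By \eqref{S}, $C(A^+)\subseteq C(A)\cup(A^+\setminus A)$. The right-hand side respects the quotas by the definition of $A^+$.

(ii) Suppose that $h$ adds $x$ to $A_h$. If $B_h$ is longer than $A_h$, then $x\in B$ already. If $B_h=A_h$, then $|C(B)_h|\le|C(A)_h|<q_h$ by \eqref{star}, so $h$ adds $x$ to $B_h$ too.

(iii) Since $Y$ is envy-free, every claim on $L_h$ comes after all of $Y_h$. The blocking contracts are therefore exactly the claims at hospitals with $|Y_h|<q_h$. The list $L_h$ has a claim if and only if $M^Y_h\ne L_h$, and its best claim is then the contract that follows $M^Y_h$. As $C(M^Y)=Y$, this proves the first identity. By \eqref{P}, $C(M^Y\cup\mathcal B^Y_\star)=C(Y\cup\mathcal B^Y_\star)$, which is the second.
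\end{proof}

\begin{proof}[Proof of Theorem \ref{operator}]
We use $\mathcal T^Y=C((M^Y)^+)$ and Lemma \ref{order}. Part (i) holds because $(M^Y)^+$ is feasible, and part (ii) because it contains $M^Y$. For (iii), in view of (ii),
\[
\mathcal T^Y=Y\iff Y\succeq_D\mathcal T^Y\iff (M^Y)^+\subseteq M^Y\iff\mathcal B^Y_\star=\emptyset\iff Y\in\mathcal S.
\]
For (iv), by Proposition \ref{step} (ii),
\[
Y\succeq_D Y'\implies M^{Y'}\subseteq M^Y\implies (M^{Y'})^+\subseteq(M^Y)^+\implies\mathcal T^Y\succeq_D\mathcal T^{Y'}.
\]
\end{proof}

The first paragraph of the next proof is the standard argument for an isotone operator, used for quasi-stable allocations by \citet{Yang23}.

\begin{proof}[Proof of Theorem \ref{stable}]
By Theorem \ref{operator}, $\mathcal F^Y\succeq_D Y$. If $V\in\mathcal S$ and $V\succeq_D Y$, then $V=\mathcal T^V\succeq_D\mathcal T^Y$, and by induction $V\succeq_D\mathcal F^Y$. This proves the first assertion. It follows that $Y^H=\mathcal F^\emptyset$ is the least element of $\mathcal S$, and that $\mathcal F^{V\vee V'}$ is the join in $\mathcal S$ of $V,V'\in\mathcal S$. Meets exist as in Theorem \ref{lattice}.

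Finally, let $V\in\mathcal S$. Since $C(V\cup Y^H)=V$, each $x\in V\setminus Y^H$ is a claim at $Y^H$ by \eqref{S}. It does not block, so its hospital is full at $Y^H$ and ranks $x$ below all of its contracts there. Hence $C_h(V\cup Y^H)=Y^H_h$ for each $h$, and every hospital weakly prefers $Y^H$ to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lad}]
Let $Y'\in\mathcal S$ and $Z=Y\vee Y'$. Like \citet{BGJNO24}, we show that $Z$ is stable by counting contracts on both sides. By Proposition \ref{step} (iii), an envy-free allocation $V$ is stable if and only if
\begin{equation}\label{clear}
M^V_h=L_h\quad\text{or}\quad|V_h|=q_h,\qquad\text{for each }h\in H.
\end{equation}
By Lemma \ref{order}, $M^{Y'}\subseteq M^Z$. If $M^{Y'}_h=L_h$, then $M^Z_h=L_h$, and $Z_h\subseteq Y'_h$ by \eqref{star}. Otherwise $|Y'_h|=q_h$. In both cases $|Z_h|\le|Y'_h|$. On the other side, \textit{LAD} gives $|Z_d|=|C_d(Y\cup Y')|\ge|Y'_d|$ for each $d$. Summing over hospitals and over doctors, we get $|Z|\le|Y'|\le|Z|$, so all these inequalities are equalities. Thus $Z$ satisfies \eqref{clear} and is stable.

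By \textit{LAD}, $|Y_d|\le|Z_d|=|Y'_d|$, which is (iii). Now take $Y'=Y^H$. Then $Y\vee Y^H$ is stable, which gives (ii). Every stable allocation above $Y$ is also above $Y^H$, and hence above $Y\vee Y^H$. So (i) follows from Theorem \ref{stable}.
\end{proof}

\end{document}
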